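\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathsf L}
\newcommand{\sk}{\mathsf k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
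\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cold-Start Acceleration of Kinetic Langevin Discretizations:\\
An Order Barrier and a Scheme That Escapes It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou-Rabee proved that the six Strang splittings of kinetic Langevin dynamics, tuned from the curvature bounds alone, cannot mix from a cold start on a scale $o(\kappa)$, where $\kappa$ is the condition number. He conjectured the same for every consistent explicit discretization, randomized or not. We strengthen the theorem and disprove the conjecture. First, for each $\kappa$ we construct one smooth potential on the real line that defeats all tunings at once. On it, any splitting scheme and any explicit Runge--Kutta scheme of order at least two needs at least order $\kappa\log|z|$ steps to mix from suitable states $z$, whatever the step size and friction. Thus neither extra stages, nor higher order, nor tuning to the target gives acceleration. Second, we give a consistent explicit randomized scheme, with one gradient evaluation per step, that mixes from every state on the scale $\sqrt\kappa\,d^3\log^4(\kappa d)$, for every smooth strongly convex potential on $\R^d$. Its invariant law differs from the Gibbs measure by less than any power of $1/\kappa$.
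\end{abstract}

\section{Introduction}

\subsection{Motivation}

Kinetic Langevin dynamics with potential $U$ on $\R^d$ and friction $\gamma>0$ is the diffusion
\begin{equation}\label{eq:KLD}
 \dd X_t=V_t\,\dd t,\qquad
 \dd V_t=-\nabla U(X_t)\,\dd t-\gamma V_t\,\dd t+\sqrt{2\gamma}\,\dd W_t .
\end{equation}
It preserves the Gibbs measure $\mu\propto e^{-U(x)-|v|^2/2}\,\dd x\,\dd v$. We work with the class
\[
 \cU_\kappa^d=\{U\in C^\infty(\R^d):\ \mathrm{Id}\preceq\nabla^2U\preceq\kappa\,\mathrm{Id}\}.
\]
For $\gamma=1$ the diffusion relaxes in time of order one on this class \cite{CLW,Lu}. Explicit integrators tolerate steps of order $\kappa^{-1/2}$, so one may hope to mix in about $\sqrt\kappa$ steps.

Bou-Rabee \cite[Theorem~1.1, Corollary~1.3 and Section~6]{BR} showed that the six standard Strang splittings do not achieve this. Let $Q$ be the kernel of one of them, with step size and friction chosen from $(\kappa,d)$, and let $\pi$ be its invariant law. Then no bound
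\begin{equation}\label{eq:uniform}
 \norm{\delta_zQ^n-\pi}_{\TV}\le C\kappa^a\bigl(1+W_2(\delta_z,\pi)\bigr)^b e^{-cn/\tau(\kappa)},
 \qquad \tau(\kappa)=o(\kappa),
\end{equation}
holds for all large $\kappa$, all $U\in\cU_\kappa^2$, and all $z$ and $n$. The proof reduces each scheme to the heavy-ball method, and it selects the slow target after the tuning. Section~7 of \cite{BR} leaves target-dependent tuning open. It also conjectures that \eqref{eq:uniform} is impossible for every consistent explicit, possibly randomized, discretization with a bounded number of evaluations per step. This raises two questions.

\begin{question}\label{q:one}
Does the lower bound persist for schemes with more stages or higher order, and when the tuning may depend on the target?
\end{question}

\begin{question}\label{q:two}
Does it hold for every consistent explicit discretization, as conjectured?
\end{question}

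\subsection{Contributions}

Theorem~\ref{thm:lower} answers Question~\ref{q:one} affirmatively. It covers explicit schemes with any number of stages, needs no stability hypothesis, and holds in every dimension $d\ge1$. The potential is chosen before the scheme and before the tuning. The proof does not pass through the heavy-ball method. We run the scheme on a linear force with a complex coefficient, which produces a periodic orbit in the complex plane. A suitable real projection of that orbit is an attracting cycle for a convex potential. All such potentials are then placed at different length scales of a single one.

Theorem~\ref{thm:upper} answers Question~\ref{q:two} negatively, and at the ballistic scale $\sqrt\kappa$ up to logarithms. The scheme alternates free flights of exponential duration with kicks. The kick is chosen to cancel the effect of the flight on the Gibbs measure, up to a superpolynomially small error. This allows a discrete hypocoercivity argument near equilibrium and an entropy argument far from it. No Lipschitz bound on the Hessian is used.

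\subsection{Setting and notation}\label{sec:setting}

States are written $z=(x,v)$, and $\rho(M)$ is the spectral radius of $M$. For a kernel $Q$ and any probability measure $\pi$, let
\[
 \tmix(z,\varepsilon;Q,\pi)=\inf\{n\ge0:\norm{\delta_zQ^n-\pi}_{\TV}\le\varepsilon\}.
\]

\paragraph{Explicit $q$-stage schemes.}
For a step size $h>0$ put $\alpha=\gamma h$, $p=hv$ and $G=h^2\nabla U$. One step is
\begin{equation}\label{eq:scheme}
\begin{aligned}
 Y_i&=x+c_ip-\sum_{j<i}a_{ij}G(Y_j)+\xi_i,\qquad 1\le i\le q+1,\\
 x^+&=Y_{q+1},\qquad
 p^+=\beta p-\sum_{j\le q}b_jG(Y_j)+\xi_{q+2}.
\end{aligned}
\end{equation}
The real coefficients $a_{ij},b_j,c_i,\beta$ are functions of $\alpha$. The vector $\xi=(\xi_1,\dots,\xi_{q+2})$ is centered Gaussian, is redrawn independently at each step, and has an arbitrary covariance depending on $(h,\gamma)$. We call $Y_1,\dots,Y_q$ the \emph{stage points}. For $d=1$ and $G(y)=ty$, the noise-free step acts on $(x,p)$ by a matrix $M(t)$ whose entries are polynomials in $t$ of degree at most $q$. Set
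\[
 \Sigma_0=\sum_{j\le q}b_j,\qquad \Sigma_1=\sum_{j\le q}a_{q+1,j},\qquad \Sigma_2=\sum_{j\le q}b_jc_j .
\]

\begin{assumption}[Consistency]\label{as:1}
The coefficients are Lipschitz near $\alpha=0$, with $c_{q+1}(0)=\Sigma_0(0)=1$ and $\beta(\alpha)=1-\alpha+O(\alpha^2)$.
\end{assumption}

\begin{assumption}[No leading-order numerical damping]\label{as:2}
The number $\fa=\Sigma_1(0)+\Sigma_2(0)-1$ satisfies $\fa\le0$.
\end{assumption}

\begin{assumption}[Large friction]\label{as:3}
Either $\inf_{\alpha\ge\alpha_0}|1-\beta(\alpha)|>0$ for every $\alpha_0>0$, or the noise-free step is an explicit Runge--Kutta method applied to the drift of \eqref{eq:KLD}.
\end{assumption}

At $\alpha=0$ one has $\det M(t)=1-\fa t+O(t^2)$, whereas the exact flow preserves area. So $\fa=0$ for every scheme of order at least two. It also vanishes for every splitting into drifts, kicks and Ornstein--Uhlenbeck steps, because drifts and kicks are shears. Splittings have $\beta=e^{-\alpha}$. The three assumptions therefore hold for:
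\begin{itemize}
\item all consistent splittings, of any length and with drift and kick weights of any sign, including UBU;
\item all explicit Runge--Kutta schemes of order at least two;
\item all consistent schemes \eqref{eq:scheme} of order at least two with $\beta=e^{-\alpha}$;
\item the Euler--Maruyama scheme ($\fa=-1$) and the left-endpoint exponential integrator ($\fa=-1/2$).
\end{itemize}

\paragraph{The balanced scheme.}
Fix a smooth odd function $\sigma:\R\to[-\frac12,\frac12]$ with $0\le\sigma'\le1$ and $\sigma(y)=y$ for $|y|\le\frac14$. Let $\varphi$ be the standard normal density on $\R$. For $s\ge0$ define
\[
 \omega_s(u)=I_s^{-1}e^{su-\sigma(su)},\qquad r_s(u)=1-\sigma(su),
\]
where $I_s$ makes $\omega_s\varphi$ a probability density. Since $\sigma$ is odd, $r_s\varphi$ is a probability density too. Let $T_s$ be the increasing map that transports $\omega_s\varphi$ to $r_s\varphi$, and put $k_s(u)=u-T_s(u)$. These scalar functions do not depend on $U$. Set
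\[
 \ell=\max\{1,\log(1/(\gamma h))\},\qquad s_*=\frac1{\sqrt d\,\ell},\qquad \eta=8d\ell^3h^2 .
\]
One step has two parts.
\begin{enumerate}
\item \emph{Kick.} Compute $g=\nabla U(x)$, $s=h|g|$ and $e=g/|g|$ (with $e=0$ if $g=0$). Move to
\[
 \Theta(x,v)=\begin{cases}(x,\ v-k_s(v\cdot e)\,e),& s\le s_*,\\ (x-\eta g,\ v-hg),& s>s_*.\end{cases}
\]
\item \emph{Flight.} Solve \eqref{eq:KLD} with $U=0$ for an independent exponential time $\tau$ of mean $h$. Given $\tau$, this is an explicit Gaussian update.
\end{enumerate}

\subsection{Main results}

For a scheme \eqref{eq:scheme}, write $\rho_{\mathrm q}=\max_{1\le\lambda\le\kappa}\rho(M(h^2\lambda))$.

\begin{theorem}[Non-acceleration on a single target]\label{thm:lower}
For every $\kappa>1$ and $d\ge1$ there is a potential $U_\kappa\in\cU_\kappa^d$ with the following property. Every scheme satisfying Assumptions~\ref{as:1}--\ref{as:3} has a constant $C_\star$, depending only on the scheme, such that whenever $\kappa\ge2C_\star$ and $h,\gamma>0$, its kernel $Q$ on $U_\kappa$ satisfies
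\begin{equation}\label{eq:far}
 \lim_{k\to\infty}\ \min_{0\le n\le N_k}\norm{\delta_{z_k}Q^n-\pi}_{\TV}=1
 \qquad\text{for every probability measure }\pi .
\end{equation}
Here $(z_k)$ is a sequence of states with $|z_k|\to\infty$, and the times $N_k$ are as follows.
\begin{enumerate}
\item[\rm(Q)] If $\rho_{\mathrm q}>1-C_\star/\kappa$, then $N_k\ge\frac{\kappa}{7C_\star}\log|z_k|$.
\item[\rm(C)] If $\rho_{\mathrm q}\le1-C_\star/\kappa$, then $N_k\ge\exp(c_*|z_k|^2)$, with $c_*>0$ independent of $k$.
\end{enumerate}
\end{theorem}

We do not assume that $Q$ has an invariant law. If it has one, \eqref{eq:far} applies to it.

\begin{corollary}[Tuning to the target does not help]\label{cor:lower}
In the setting of Theorem~\ref{thm:lower}, the following hold.
\begin{enumerate}
\item[\rm(i)] For all $h,\gamma>0$, all $\pi$ and all $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:limsup}
 \limsup_{|z|\to\infty}\frac{\tmix(z,\varepsilon;Q,\pi)}{\log|z|}\ge\frac{\kappa}{7C_\star}.
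\end{equation}
In particular, a bound $\norm{\delta_zQ^n-\pi}_{\TV}\le A(1+|z|)^be^{-n/\tau}$ for all $z$ and $n$ forces $b\tau\ge\kappa/(7C_\star)$, however large $A$ is.
\item[\rm(ii)] For OBABO, minimize the left side of \eqref{eq:limsup} over all $(h,\gamma)$ admitting an invariant law $\pi$, and then maximize over $U\in\cU_\kappa^d$. The result lies between $\kappa/(7C_\star)$ and $81\kappa$.
\end{enumerate}
\end{corollary}

If $\pi$ has a finite second moment, then $W_2(\delta_z,\pi)\le|z|+O(1)$, so part (i) excludes \eqref{eq:uniform} on the single family $(U_\kappa)$. Section~\ref{sec:lower} contains the proofs of both statements. The next theorem shows that the barrier does not extend to all explicit schemes.

\begin{theorem}[Ballistic cold-start mixing]\label{thm:upper}
The balanced scheme uses one gradient evaluation per step, and $(Qf-f)/h$ converges pointwise, as $h\to0$, to the generator of \eqref{eq:KLD} applied to $f$, for every $f\in C_c^\infty$. There are universal constants $\kappa_0,C,c>0$ such that the following holds for $\kappa\ge\kappa_0$, $d\ge1$ and
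\begin{equation}\label{eq:tuning}
 \gamma=1,\qquad h=\frac1{\sqrt\kappa\,d\log^3(\kappa d)}.
\end{equation}
For every $U\in\cU_\kappa^d$ the kernel $Q$ has a unique invariant law $\pi$, and for all $z$ and $n$,
\begin{align}
 \norm{\delta_zQ^n-\pi}_{\TV}
 &\le C\kappa\bigl(1+W_2(\delta_z,\pi)\bigr)^2
 \exp\Bigl(-\frac{cn}{\sqrt\kappa\,d^3\log^4(\kappa d)}\Bigr),\label{eq:ballistic}\\
 \norm{\pi-\mu}_{\TV}&\le C\exp\bigl(-cd\log^2(\kappa d)\bigr).\label{eq:bias}
\end{align}
\end{theorem}

We prove this in Section~\ref{sec:upper}. For $\kappa<\kappa_0$ one can use the tuning for $\kappa_0$. With $d=2$, \eqref{eq:ballistic} is \eqref{eq:uniform} with $\tau(\kappa)=\sqrt\kappa\log^4(2\kappa)$, so the conjecture of \cite{BR} is false. As noted there, consistency alone says nothing about the kernel at the tuned step size. The bound \eqref{eq:bias} shows that our counterexample does not exploit this: at its tuning it samples $\mu$ accurately.

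\subsection{Related work}

Heavy-ball cycles go back to Lessard, Recht and Packard \cite{LRP}. Goujaud, Taylor and Dieuleveut \cite{GTD} proved the dichotomy between slow quadratics and cycles on roots of unity. Bou-Rabee \cite{BR} turned attracting cycles into metastability by dilation, a device we reuse. Fotopoulos, Helcig, Deck and Alsbach \cite{FHDA} obtained one-dimensional heavy-ball cycles by rotating a planar cycle and projecting it onto a line. Lemma~\ref{lem:proj} adapts their idea to several stage points that need not lie on a common circle. Sharp heavy-ball constants are due to Hernanz \cite{Her}.

The closest extension of \cite{BR} is by Sharma \cite{Sha}. It excludes accelerated Wasserstein bounds in dimension $d\ge2$ for samplers whose noise-free part is the heavy-ball method, such as UBU and BBK. In optimization, Pasechnyuk-Vilensky and Tak\'a\v c \cite{PT} analyze stationary linear methods with one query per step, and find that a momentum method needs half a step of extrapolation to accelerate. For such methods the limiting extrapolation is our $\fa$. To our knowledge, earlier work neither treats general multi-stage schemes nor gives one target for all tunings.

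On the positive side, Sharma \cite{Sha} proves accelerated energy decay, and accelerated mixing on Gaussian targets, for a sampler built on Nesterov's method. Altschuler, Chewi and Zhang \cite{ACZ} obtain $\kappa^{5/6}$ for a randomized midpoint method from a warm start. Bou-Rabee \cite{BRp} obtains $\sqrt\kappa$ for an adjusted OBABO chain, with an additional term involving the Lipschitz constant of the Hessian. Event-driven samplers reach $\sqrt\kappa$ expected queries from warm starts \cite{CCLZ,YGC}, or from a Gaussian centered at the minimizer \cite{LL}, with better dependence on $d$ than ours. These results do not give \eqref{eq:uniform}, which concerns one time-homogeneous kernel, a bounded cost per step, and all initial states.

The balanced scheme draws on two earlier ideas. One is the use of velocity jumps that preserve $\mu$ exactly and approximate Hamiltonian motion, due to Monmarch\'e, Rousset and Zitt \cite{MRZ}. The other is the combination of Poisson clocks with gradient steps in the continuized Nesterov method \cite{Even}. Our variance estimate is a discrete form of the method of Dolbeault, Mouhot and Schmeiser \cite{DMS}, scaled as by Fan, Li and Lu \cite{FLL}. The functional in Section~\ref{sec:return} is related to the corrected entropy of Lu \cite{Lu}.

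\subsection{Organization of the paper}

Section~\ref{sec:det} constructs attracting cycles for the noise-free schemes. Section~\ref{sec:lower} builds $U_\kappa$ and proves the lower bounds. Section~\ref{sec:upper}, which is independent of these two, analyzes the balanced scheme. Section~\ref{sec:disc} discusses the hypotheses and what remains open.

\section{The deterministic dichotomy}\label{sec:det}

In this section $d=1$ and the noise is removed. We first show that a nearly circular configuration has a projection that shrinks no chord too much.

\begin{lemma}[Projection]\label{lem:proj}
For $q,A\ge1$ there is $c>0$ with the following property. Let $\theta=2\pi/m$ for an integer $m\ge3$, with $A\theta^2\le\frac12$. Let $y_1,\dots,y_q\in\mathbb C$ satisfy $\bigl||y_j|-1\bigr|\le A\theta^2$, and let $\mathcal Y=\{e^{in\theta}y_j:n\in\mathbb Z,\ j\le q\}$. Then there is $\phi\in\R$ such that
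\[
 |\re(e^{i\phi}(y-y'))|\ge c\,\theta\,|y-y'|\qquad\text{for all }y,y'\in\mathcal Y.
\]
\end{lemma}

\begin{proof}
For distinct $y=\varrho e^{ia}$ and $y'=\varrho'e^{ia'}$ in $\mathcal Y$, put $b=(a-a')/2$. Then
\[
 y-y'=e^{i(a+a')/2}\bigl((\varrho-\varrho')\cos b+i(\varrho+\varrho')\sin b\bigr).
\]
Let $B=16Aq^2$. Call the pair long if $|\sin b|\ge B\theta$, and short otherwise. Directions are taken modulo $\pi$.

A long chord has direction within $2A\theta/B$ of $(a+a'+\pi)/2$, and the latter takes at most $q^2m$ values. For a short pair, $a-a'$ is within $\pi B\theta$ of $2\pi\mathbb Z$, so there are at most $q^2m(2\pi B+1)$ short pairs. Consider the set of $\phi\in\R/\pi\mathbb Z$ that rotate some chord to within angle $\epsilon\theta$ of the vertical. Since $m\theta=2\pi$, its measure is at most
\[
 4\pi q^2\bigl(2A/B+(2\pi B+2)\epsilon\bigr).
\]
This is less than $\pi$ for a small $\epsilon=\epsilon(q,A)$. Any $\phi$ outside the set works, with $c=\epsilon/2$.
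\end{proof}

\begin{proposition}[Slow quadratic or attracting cycle]\label{prop:cycle}
Under Assumptions~\ref{as:1}--\ref{as:3} there is $C_\star$ such that the following holds. Suppose $\kappa\ge2C_\star$ and $\rho_{\mathrm q}\le1-C_\star/\kappa$. Then there is a smooth $w:\R\to[1,\kappa]$ such that the noise-free scheme with force $G(x)=h^2\int_0^xw$ has a nonconstant periodic orbit. Moreover, $w$ equals one constant $\lambda_0$ near every stage point of the orbit and outside a compact set.
\end{proposition}

\begin{proof}
We choose a small $\epsilon_1$, then a much smaller $\epsilon_2$, and then a large $C_\star$. Other constants depend only on the scheme. Write $P(\zeta,t)=\det(\zeta-M(t))=\zeta^2-T(t)\zeta+D(t)$. For small $\alpha$ and bounded complex $\zeta$ and $t$,
\[
 M(t)=\begin{pmatrix}1-t\Sigma_1&c_{q+1}+O(t)\\-t\Sigma_0&\beta-t\Sigma_2\end{pmatrix}+O(t^2),
\]
and therefore
\begin{equation}\label{eq:char}
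 P(\zeta,t)=(\zeta-1)(\zeta-\beta)
 +t\bigl[c_{q+1}\Sigma_0+(\zeta-\beta)\Sigma_1+(\zeta-1)\Sigma_2\bigr]+O(t^2).
\end{equation}

\emph{Step 1: the friction is small.} We claim that
\begin{equation}\label{eq:small}
 \alpha\le\epsilon_2,\qquad h^2\kappa\le C_1,\qquad \alpha\le\epsilon_2h^2\kappa,
\end{equation}
where $C_1$ depends only on $q$. The polynomials $T$ and $D$ have degree at most $2q$ and are bounded by $2$ on $[h^2\kappa/2,h^2\kappa]$. Rescaling and using the equivalence of norms on polynomials of bounded degree, we get
\begin{equation}\label{eq:markov}
 |T'(t)|+|D'(t)|\le\frac{C_q}{h^2\kappa},\qquad 0\le t\le h^2\kappa .
\end{equation}
The eigenvalues $\zeta_1,\zeta_2$ of $M(h^2)$ satisfy $|1-\zeta_i|\ge C_\star/\kappa$. The numbers $1-\zeta_i$ have sum $2-T(h^2)$ and product $P(1,h^2)$, so
\begin{equation}\label{eq:roots}
 |2-T(h^2)|\le\frac{2\kappa}{C_\star}\,|P(1,h^2)|.
\end{equation}
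For every $\alpha$ we have $P(1,0)=0$ and $2-T(0)=1-\beta$.

Suppose $\alpha>\epsilon_2$. Then \eqref{eq:markov} and \eqref{eq:roots} give $|1-\beta|\le C/C_\star$. For large $C_\star$ this contradicts the first alternative of Assumption~\ref{as:3}. Under the second alternative, the eigenvalues of $M(t)$ are $R(\nu)$, where $R$ is the stability polynomial and $\nu^2+\alpha\nu+t=0$. The set $\{|R|\le1\}$ is bounded, and at $t=h^2\kappa$ it contains both roots, whose product is $t$. Hence $h^2\kappa\le C$. At $t=h^2$ the smaller root has modulus at most $2h^2/\alpha\le C/(\epsilon_2\kappa)$. Since $R(0)=1$, this contradicts $|1-\zeta_i|\ge C_\star/\kappa$ for large $C_\star$.

Thus $\alpha\le\epsilon_2$, and \eqref{eq:char} applies. It gives $\partial_tP(1,0)\ge\frac12$, so \eqref{eq:markov} yields $h^2\kappa\le C_1$. It also gives $|P(1,h^2)|\le Ch^2$ and $2-T(h^2)\ge\alpha/2-Ch^2$. Now \eqref{eq:roots} implies $\alpha\le Ch^2\kappa/C_\star$, which completes \eqref{eq:small}.

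\emph{Step 2: the period.} Choose an integer $m$ such that $\theta=2\pi/m$ satisfies $\epsilon_1h^2\kappa/4\le\theta^2\le\epsilon_1h^2\kappa$. By \eqref{eq:small}, our order of choices makes both $\theta$ and $\alpha/\theta^2$ as small as we wish. Since $\kappa\ge2C_\star$ is large, it also ensures
\begin{equation}\label{eq:range}
 [\theta^2/2,\,3\theta^2/2]\subset[h^2,\,h^2\kappa].
\end{equation}
Setting $\zeta=0$ in \eqref{eq:char} gives $D(\theta^2)=1-\alpha-\fa\theta^2+O(\theta^4)$. If $\fa<0$, this exceeds one, contrary to $\rho_{\mathrm q}<1$. So we may assume $\fa=0$.

\emph{Step 3: a complex orbit.} Let $\zeta=e^{i\theta}$. Since $\fa=0$, the bracket in \eqref{eq:char} equals $\zeta+O(\alpha)$. Also $(\zeta-1)^2=-\zeta\,(\theta^2+O(\theta^4))$. Hence
\[
 \zeta^{-1}P(\zeta,t)=t-\theta^2+O(\alpha\theta+\theta^4),\qquad t\in\mathbb C,\ |t|\le2\theta^2 .
\]
By Rouch\'e's theorem there is $t\in\mathbb C$ with $P(\zeta,t)=0$ and
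\begin{equation}\label{eq:t}
 |t-\theta^2|\le C\theta^3\bigl(\alpha/\theta^2+\theta\bigr).
\end{equation}
The first row of $M(t)$ shows that it has an eigenvector $(1,p_0)$ for $\zeta$, with $p_0=i\theta+O(\theta^2)$. The scheme with the complex force $y\mapsto ty$ therefore has the $m$-periodic orbit $\zeta^n(1,p_0)$. Its stage points are $\zeta^ny_j$, where $y_j=1+ic_j\theta+O(\theta^2)$. In particular $|y_j|=1+O(\theta^2)$.

\emph{Step 4: a real orbit.} Multiply this orbit by the factor $e^{i\phi}$ from Lemma~\ref{lem:proj}. The coefficients of the scheme are real. So the real part of the orbit is an orbit for any real force with
\begin{equation}\label{eq:interp}
 G(\re y)=\re(ty),\qquad y\in e^{i\phi}\mathcal Y .
\end{equation}
Distinct $y,y'\in e^{i\phi}\mathcal Y$ have distinct real parts, and by \eqref{eq:t},
\[
 \Bigl|\frac{\re(t(y-y'))}{\re(y-y')}-\theta^2\Bigr|\le\frac{|t-\theta^2|}{c\theta}\le\frac{\theta^2}4 .
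\]
Start from $G'=\theta^2$. On each gap between consecutive points $\re y$, add a smooth bump supported inside the gap, of height at most $\theta^2/2$ and with the integral required by \eqref{eq:interp}. This gives a smooth $G$ satisfying \eqref{eq:interp}, and $G'/h^2\in[1,\kappa]$ by \eqref{eq:range}. The scheme commutes with translations in $x$, so we may move the zero of $G$ to the origin. Take $w=G'/h^2$ and $\lambda_0=\theta^2/h^2$. The positions $\cos(n\theta+\phi)$, shifted by a constant, are not all equal.
\end{proof}

\section{Proofs of the mixing time lower bounds}\label{sec:lower}

\subsection{One potential for all tunings}

It suffices to treat $d=1$. In higher dimension we add $\frac12\sum_{i\ge2}x_i^2$ to the potential, and the first coordinate pair evolves autonomously.

Choose a sequence of smooth functions $w_k:\R\to[1,\kappa]$ with two properties. Each rational constant in $[1,\kappa]$ occurs infinitely often, and each continuous $w:\R\to[1,\kappa]$ is the locally uniform limit of a subsequence. Such a sequence exists by separability. Put $r_1=2$ and $r_{k+1}=2r_k^{k+2}$. Using a partition of unity, choose a smooth $U=U_\kappa$ with $U(0)=U'(0)=0$, $1\le U''\le\kappa$, and
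\[
 U''(x)=w_k(x/r_k^2)\qquad\text{for }r_k\le|x|\le r_k^{k+2}.
\]
Integration gives
\begin{equation}\label{eq:univ}
 \Bigl|U'(x)-\int_0^xw_k(y/r_k^2)\,\dd y\Bigr|\le\kappa r_k,\qquad |x|\le r_k^{k+2}.
\end{equation}

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $C_\star$ from Proposition~\ref{prop:cycle}. Constants may now depend on the scheme and on $(h,\gamma,\kappa)$, but not on $k$. We use the coordinates $(x,p)$, which changes norms by a constant factor.

All forces below are $h^2\kappa$-Lipschitz and vanish at the origin. Induction over the stages gives two facts. First, the stage points and the new state are bounded by $C(|z|+|\xi|)$. Second, suppose $|\xi|\le\epsilon$ and the force is within $\epsilon$ of a reference force at the stage points. Then the new state is within $C\epsilon$ of the noise-free step for the reference force.

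In each case we show that, along a subsequence of $k$, the chain stays outside a ball of radius tending to infinity up to time $N_k$, with probability tending to one. This proves \eqref{eq:far}, because $\pi$ is tight.

\emph{Case (Q).} Put $\rho_0=1-C_\star/\kappa$. By continuity there is a rational $\lambda\in[1,\kappa]$ such that $M=M(h^2\lambda)$ has spectral radius $\rho>\rho_0$. A left eigenvector gives a nonzero complex linear functional $f$ with $|f(Mz)|=\rho|f(z)|$. Take $k$ large with $w_k\equiv\lambda$, and write $r=r_k$. Choose a real $z_k$ with $|f(z_k)|=r^3$ and $|z_k|\asymp r^3$, and let
\[
 N_k=\Bigl\lfloor\frac{\kappa\log r}{2C_\star}\Bigr\rfloor,\qquad\text{so that}\qquad \rho_0^{N_k}\ge r^{-1}.
\]
With probability tending to one, $|\xi|\le r$ in each of the first $N_k$ steps. On this event all stage points are bounded by $C^{N_k+1}r^3$, which is at most $r^{k+2}$ for large $k$. By \eqref{eq:univ}, $|Z_{n+1}-MZ_n|\le Cr$. Thus, for large $r$, the inequality $|f(Z_n)|\ge r^2$ implies
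\[
 |f(Z_{n+1})|\ge\rho|f(Z_n)|-Cr\ge\rho_0|f(Z_n)|.
\]
By induction, $|f(Z_n)|\ge r^2$ for all $n\le N_k$. Finally, $N_k/\log|z_k|\to\kappa/(6C_\star)$.

\emph{Case (C).} Let $w$, $G$, $\lambda_0$ and the orbit $(z_n^\circ)$ be given by Proposition~\ref{prop:cycle}. The origin is a fixed point, so the orbit avoids it. Choose a norm $|\cdot|_*$ in which $M=M(h^2\lambda_0)$ contracts by a factor $\rho_1<1$. There is $\varrho>0$ such that the closed $|\cdot|_*$-balls of radius $\varrho$ around the $z_n^\circ$ avoid the origin, and such that on these balls the noise-free step for $G$ is
\[
 z\longmapsto z_{n+1}^\circ+M(z-z_n^\circ).
\]
Take a subsequence with $w_k\to w$, and put $R=r_k^2$ and $z_k=Rz_0^\circ$. The rescaled chain $Z_n/R$ follows \eqref{eq:scheme} with noise $\xi/R$ and force $h^2U'(R\,\cdot)/R$. By \eqref{eq:univ}, this force converges to $G$ locally uniformly. Fix a small $\epsilon>0$. For large $k$, if $|Z_n/R-z_n^\circ|_*\le\varrho$ and $|\xi|\le\epsilon R$, then
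\[
 |Z_{n+1}/R-z_{n+1}^\circ|_*\le\rho_1\varrho+C\epsilon\le\varrho .
\]
The event $|\xi|>\epsilon R$ has probability at most $Ce^{-cR^2}$ per step. So, for small $c_*$, the chain stays in the dilated balls up to time $N_k=\lceil\exp(c_*|z_k|^2)\rceil$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By \eqref{eq:far}, $\tmix(z_k,\varepsilon;Q,\pi)>N_k$ for large $k$, which gives \eqref{eq:limsup}. The exponential bound in (i) implies $\tmix\le b\tau\log|z|+O(1)$, so $b\tau\ge\kappa/(7C_\star)$. For (ii), \cite[Theorem~5.1]{BR} provides an OBABO tuning with
\[
 \norm{\delta_zQ^n-\pi}_{\TV}\le143\kappa\bigl(1+W_2(\delta_z,\pi)\bigr)e^{-n/(81\kappa)}
\]
for every $U\in\cU_\kappa^d$, where the invariant law $\pi$ has a finite second moment.
\end{proof}

\begin{remark}
Case (C) also holds in the form used in \cite{BR}. Dilate the single potential with second derivative $w$ by a factor $R$. Its force is linear up to a remainder of size $O(R)$, so \cite[Lemma~6.1]{BR} gives an invariant law with second moment $O(R^2)$. The argument above keeps the chains started at $Rz_0^\circ$ and $Rz_1^\circ$ in disjoint balls for $e^{cR^2}$ steps, with probability at least $7/8$ each when $R$ is large. One of them therefore stays at distance at least $3/8$ from that law.
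\end{remark}

\section{Proof of the mixing time upper bound}\label{sec:upper}

An exponential flight of mean $h$ maps the signed measure $(1-hv\cdot\nabla U)\mu$ exactly to $\mu$. The ideal kick would therefore map $\mu$ to this signed measure. The usual kick does so only to first order in $h$. The balanced kick does so up to Gaussian tail terms.

\subsection{The balanced kick}

\begin{lemma}\label{lem:kick}
For all sufficiently small $s>0$ the following hold.
\begin{enumerate}
\item[\rm(i)] $s/2\le k_s(u)\le3s$ for every $u\in\R$.
\item[\rm(ii)] The quantities $|\log I_s|$, $\norm{\omega_s-1}_{L^2(\varphi)}$, $\norm{r_s(u)-(1-su)}_{L^2(\varphi)}$ and $|\int k_s\varphi-s|$ are at most $Ce^{-c/s^2}$.
\item[\rm(iii)] For each fixed $u$, $k_s(u)=s+O(s^2)$ as $s\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\in\{\frac12,3\}$, put $y=su$ and $y'=y-js^2$. Then
\[
 \frac{\dd}{\dd u}\log\frac{(\omega_s\varphi)(u)}{(r_s\varphi)(u-js)}
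 =s\Bigl[1-\sigma'(y)+\frac{\sigma'(y')}{1-\sigma(y')}-j\Bigr].
\]
Up to an error $O(s^2)$, the first three terms in the bracket form a convex combination of $1$ and $1/(1-\sigma(y'))\in[\frac23,2]$. The likelihood ratio is thus increasing for $j=\frac12$ and decreasing for $j=3$. A monotone likelihood ratio orders the quantiles, so $T_s(u)+s/2\le u\le T_s(u)+3s$.

(ii) We have $\sigma(su)=su$ for $|u|\le1/(4s)$, and $|su-\sigma(su)|\le s|u|$ everywhere. Gaussian tail bounds give the first three estimates. For the fourth, note that $\int T_s\omega_s\varphi=\int ur_s\varphi=-s+O(e^{-c/s^2})$. By (i) and the bound on $\omega_s-1$, the same holds for $\int T_s\varphi=-\int k_s\varphi$.

(iii) Let $\Phi$ be the normal distribution function. By (ii), the equation defining $T=T_s(u)$ reads $\Phi(T)+s\varphi(T)=\Phi(u)+O(e^{-c/s^2})$. Expand around $u$ and use (i).
\end{proof}

Fix $z$, $\gamma$ and $U$, and let $h\to0$. Then $h|g|\le s_*$ eventually, and part (iii) gives $\Theta(z)=z-(0,hg)+O(h^2)$. The flight contributes $h$ times the force-free generator, up to $o(h)$. This proves the consistency assertion of Theorem~\ref{thm:upper}.

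From now on we use the tuning \eqref{eq:tuning}, and $C,c$ denote universal constants. Translate so that $U(0)=\min U=0$, and write $g=\nabla U(x)$ and $H=U+|v|^2/2$. Then
\[
 |x|^2/2\le U\le g\cdot x,\qquad |g|^2\le2\kappa U .
\]
Let $\Lambda=\log(\kappa d)$. For large $\kappa_0$ we have $\Lambda/2\le\ell\le2\Lambda$, and each of $s_*$, $h\sqrt\kappa$, $\eta/h$ and $d\eta\kappa$ is as small as we wish. We write $O(\fe)$ for a quantity bounded by $Ce^{-cd\Lambda^2}$.

Let $\cG=\{h|g|\le s_*\}$, and let $\cB$ be its complement. On $\cG$, put $\omega=\omega_s(v\cdot e)$, $r=1-\sigma(hv\cdot g)$ and $\sk=k_s(v\cdot e)e$. On $\cB$, put $r=1$ and $\sk=0$. By construction,
\begin{equation}\label{eq:push}
 \Theta\text{ maps the measure }\one_\cG\,\omega\,\mu\text{ to }\one_\cG\,r\,\mu .
\end{equation}
Let $\ip\cdot\cdot$ and $\norm\cdot$ refer to $L^2(\mu)$, and let $\Pi$ denote averaging over $v$. On $\cB$ we have $U\ge d\Lambda^4/8$. Convexity gives $U(2x)\ge2U(x)$, and hence $\mu(e^{U/2})\le2^d$. Together with $h^2|g|^2\le2U$ and Lemma~\ref{lem:kick}(ii), this yields
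\begin{equation}\label{eq:negl}
 \norm{\one_\cG\omega-1}+\norm{\one_\cG r-(1-hv\cdot g)}+\norm{\Pi\sk-hg}=O(\fe).
\end{equation}

The flight has generator $\cA=v\cdot\nabla_x+\cO$, where $\cO=\Delta_v-v\cdot\nabla_v$. Its kernel is $F=(1-h\cA)^{-1}$, and $Qf=(Ff)\circ\Theta$. Given its duration $\tau$, the flight is Gaussian, and each coordinate pair has a covariance matrix with determinant at least $c\min\{\tau,1\}^4$. The inequality $U(x+y)\le2U(x)+\kappa|y|^2$ and Lemma~\ref{lem:kick}(i) give
\begin{equation}\label{eq:onestep}
 QH\le C(H+d).
\end{equation}

\subsection{Decay of variance}

The measure $\mu$ is not exactly invariant. We handle this by working with bounded functions, for which \eqref{eq:negl} controls every error.

\begin{proposition}\label{prop:var}
If $|f|\le1$, then $\mu(Qf)=\mu(f)+O(\fe)$ and $\Var_\mu(Q^nf)\le Ce^{-chn/d}+O(\fe)$ for all $n$.
\end{proposition}

\begin{proof}
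Put $u=Ff$, $f^+=Qf=u\circ\Theta$, $\bar u=\Pi u$ and $D^2=\norm{f-u}^2+\norm{u-\bar u}^2$.

\emph{Step 1: two relations for the flight.} Let $w$ be smooth, compactly supported in $x$ and polynomial in $v$, or let $w=1$. We claim that
\begin{align}
 \norm f^2&\ge\ip{u^2}{1-hv\cdot g}+hD^2,\label{eq:f1}\\
 \ip fw&=\ip{uw}{1-hv\cdot g}+h\ip u{(v\cdot\nabla_x-\cO)w}.\label{eq:f2}
\end{align}
If $f\in C_c^\infty$, then $u$ is smooth with bounded derivatives and $f=u-h\cA u$. Integration by parts gives \eqref{eq:f2} and
\[
 \norm f^2=\ip{u^2}{1-hv\cdot g}+\norm{f-u}^2+2h\norm{\nabla_vu}^2 .
\]
The Gaussian Poincar\'e inequality then gives \eqref{eq:f1}. Since $F$ has a density, both relations extend to bounded Borel $f$ by bounded almost everywhere approximation.

\emph{Step 2: dissipation.} By \eqref{eq:push} and \eqref{eq:negl}, $\ip{u^2}{1-hv\cdot g}=\norm{f^+}^2+O(\fe)$. In the same way, \eqref{eq:f2} with $w=1$ gives $\mu(f^+)=\mu(f)+O(\fe)$. Hence
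\begin{equation}\label{eq:diss}
 \Var_\mu f^+\le\Var_\mu f-hD^2+O(\fe).
\end{equation}
On $\cG$ the kick fixes $x$, so $\norm{f^+-\bar u}^2=\ip{(u-\bar u)^2}{\one_\cG r}+O(\fe)$. As $r\le\frac32$, we obtain
\begin{equation}\label{eq:close}
 \norm{f^+-\bar u}\le2D+O(\fe),\qquad \norm{f-\bar u}\le2D .
\end{equation}

\emph{Step 3: two test functions.} Let $\sL=-\Delta_x+g\cdot\nabla_x$ act on functions of $x$. It is essentially self-adjoint on $C_c^\infty$, has spectral gap at least one, and satisfies the Bochner inequality $\norm{\nabla^2\psi}^2+\norm{\nabla\psi}^2\le\norm{\sL\psi}^2$, with the Hilbert--Schmidt norm on matrices \cite[Chapters~3 and~4]{BGL}. Consequently
\begin{equation}\label{eq:boch}
 \norm{g\cdot\nabla\psi}+\norm{v\cdot\nabla^2\psi\,v}\le C\sqrt d\,\norm{\sL\psi}.
\end{equation}
We compute with $\psi\in C_c^\infty(\R^d)$. The resulting estimates extend by density to the domain of $\sL$.

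Taking $w=\psi(x)$ in \eqref{eq:f2}, and using \eqref{eq:push} and \eqref{eq:negl}, gives
\begin{equation}\label{eq:t1}
 \ip{f^+-f}\psi=-h\ip{u-\bar u}{v\cdot\nabla\psi}+O(\fe)\norm\psi .
\end{equation}
Next take $w=v\cdot\nabla\psi$. On $\cG$ we have $w\circ\Theta=w-\sk\cdot\nabla\psi$, so
\[
 \ip{f^+-f}{v\cdot\nabla\psi}
 =\ip{f^+}{\sk\cdot\nabla\psi}-h\ip u{v\cdot\nabla^2\psi\,v+v\cdot\nabla\psi}+O(\fe)\norm{\nabla\psi}.
\]
On the right, replace $f^+$ and $u$ by $\bar u$. The error is controlled by \eqref{eq:close}, \eqref{eq:boch} and the bound $|\sk\cdot\nabla\psi|\le3h|g\cdot\nabla\psi|$. Averaging over $v$ and using \eqref{eq:negl}, we find
\begin{equation}\label{eq:t2}
 \ip{f^+-f}{v\cdot\nabla\psi}\ge h\ip{\bar u}{\sL\psi}-\bigl(C\sqrt d\,hD+O(\fe)\bigr)\norm{\sL\psi}.
\end{equation}

\emph{Step 4: the corrector.} Let $\psi_f$ be the mean-zero solution of $\sL\psi_f=\Pi f-\mu(f)$. Put $J=\norm{\sL\psi_f}\le1$ and $\mathcal C(f)=\ip f{v\cdot\nabla\psi_f}$. Then
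\[
 |\mathcal C(f)|\le\norm{f-\Pi f}\,J\le\tfrac12\Var_\mu f,\qquad \Var_\mu f\le J^2+4D^2 .
\]
For $\chi=\psi_{f^+}-\psi_f$ we have $\norm{\nabla\chi}^2=\ip{f^+-f}\chi$ and $\norm\chi\le\norm{\nabla\chi}$. So \eqref{eq:t1} gives $\norm{\nabla\chi}\le hD+O(\fe)$. Also $\ip{\bar u}{\sL\psi_f}\ge J^2-DJ$. By \eqref{eq:close} and \eqref{eq:t2},
\[
 \mathcal C(f^+)-\mathcal C(f)
 =\ip{f^+-f}{v\cdot\nabla\psi_f}+\ip{f^+-\bar u}{v\cdot\nabla\chi}
 \ge\tfrac12hJ^2-CdhD^2-O(\fe).
\]
Set $\mathcal E(f)=\Var_\mu f-\epsilon d^{-1}\mathcal C(f)$ with a small universal $\epsilon$. This is within a factor two of $\Var_\mu f$. Combining the last display with \eqref{eq:diss} gives
\[
 \mathcal E(f^+)\le(1-ch/d)\,\mathcal E(f)+O(\fe).
\]
Since $|Q^nf|\le1$, we can iterate. The accumulated error $(d/h)\,O(\fe)$ is again $O(\fe)$.
\end{proof}

\subsection{Return from a cold start}\label{sec:return}

\begin{proposition}\label{prop:drift}
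For all $z$ and all $n\ge1$, we have $Q^nH(z)\le Ce^{-hn/12}H(z)+Cd\Lambda$.
\end{proposition}

\begin{proof}
Let $Z_n=(X_n,V_n)$ be the chain started at $z$. For $n\ge1$ it has a density $\rho_n$, with entropy $S_n=-\int\rho_n\log\rho_n$. We have
\begin{equation}\label{eq:ent}
 -Cd\Lambda\le S_n\le\tfrac16\E H(Z_n)+Cd .
\end{equation}
For the lower bound, condition on $Z_{n-1}$ and $\tau$. This can only lower the entropy and leaves a Gaussian law, and $\E\log\min\{\tau,1\}\ge-C\Lambda$. The upper bound is Gibbs' inequality for the weight $e^{-H/6}$.

Write $(\widetilde Z_t)$ for a flight. Because $\tau$ is exponential and independent,
\begin{equation}\label{eq:exp}
 \E\int_0^\tau\psi(\widetilde Z_t)\,\dd t=h\,\E\psi(\widetilde Z_\tau),
 \qquad
 \E\psi(\widetilde Z_\tau)-\E\psi(\widetilde Z_0)=h\,\E\cA\psi(\widetilde Z_\tau).
\end{equation}
The second identity is Dynkin's formula. We apply it only to smooth functions of quadratic growth with bounded second derivatives.

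\emph{Step 1: reversing a flight.} Let $A=h^{-1}\int_0^\tau\bigl(r(\widetilde Z_t)-1+hd\bigr)\dd t$. We claim that, for Borel $\psi\ge0$,
\begin{equation}\label{eq:rev}
 \int r(y)\,\E_y\bigl[e^{-A}\psi(\widetilde Z_\tau)\bigr]\dd y=\int\psi(y)\,\dd y .
\end{equation}
Given $\tau=t$ and the Brownian path, the flight is an affine bijection with Jacobian $e^{-td}$. Change variables to its endpoint. Read backwards from a fixed endpoint, the path solves $\dd\widehat X=-\widehat V\dd t$, $\dd\widehat V=\widehat V\dd t+\sqrt2\,\dd\widehat W$, an equation that does not involve the duration. The left side of \eqref{eq:rev} becomes
\[
 \int\psi(y)\;\E_y\int_0^\infty\frac{r(\widehat Z_t)}h\exp\Bigl(-\frac1h\int_0^tr(\widehat Z_{t'})\,\dd t'\Bigr)\dd t\;\dd y .
\]
The time integral equals one, since $r\ge\frac12$. This proves the claim.

\emph{Step 2: entropy and energy balance.} Write $\delta H=H\circ\Theta-H$. Put $b=\omega e^{\delta H}$ on $\cG$ and $b=h/2$ on $\cB$. By \eqref{eq:push}, $\Theta$ maps $\one_\cG b\,\dd z$ to $\one_\cG r\,\dd z$. On $\cB$ the map $\Theta$ is injective, with Jacobian $\det(\mathrm{Id}-\eta\nabla^2U)\ge\frac12$. So the image of $b\,\dd z$ is at most $(1+2h)\,r\,\dd z$. Now \eqref{eq:rev} with $\psi=\rho_{n+1}$ gives
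\[
 \E\Bigl[\frac{b(Z_n)}{\rho_n(Z_n)}\,e^{-A}\rho_{n+1}(Z_{n+1})\Bigr]\le1+2h ,
\]
where $A$ refers to the flight from $\Theta(Z_n)$ to $Z_{n+1}$. Jensen's inequality and \eqref{eq:exp} yield
\begin{equation}\label{eq:S}
 -S_{n+1}\le-S_n-\E\log b(Z_n)+\E r(Z_{n+1})-1+(d+2)h .
\end{equation}
Since $\cA H=v\cdot g+d-|v|^2$, we also have
\begin{equation}\label{eq:H}
 \E H(Z_{n+1})=\E(H+\delta H)(Z_n)+h\,\E\bigl[v\cdot g+d-|v|^2\bigr](Z_{n+1}).
\end{equation}
Let $m=r-1+hv\cdot g$. We claim the pointwise bound
\begin{equation}\label{eq:point}
 \delta H-\log b\le-m+h-\tfrac14\eta|g|^2\one_\cB .
\end{equation}
On $\cG$ the left side equals $-m+\log I_s$, and $\log I_s\le h$ by Lemma~\ref{lem:kick}(ii). On $\cB$ we have $m=hv\cdot g$, and $\eta\kappa\le1$ gives $\delta H\le-m-\frac12(\eta-h^2)|g|^2$. There also $\eta|g|^2>8\ell$ and $\eta\ge8h^2$, so $(\eta/4-h^2/2)|g|^2\ge3\ell/2\ge\log(2/h)$. This proves \eqref{eq:point}.

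Add \eqref{eq:S} and \eqref{eq:H}, and use \eqref{eq:point}. The quantity $\mathcal F_n=\E(H-m)(Z_n)-S_n$ then satisfies
\begin{equation}\label{eq:F}
 \mathcal F_{n+1}\le\mathcal F_n-h\,\E|V_{n+1}|^2-\tfrac14\eta\,\E\bigl[|g|^2\one_\cB\bigr](Z_n)+Cdh .
\end{equation}

\emph{Step 3: the position.} Let $K=x\cdot v+|x|^2/2$, so that $\cA K=|v|^2$ and $-H\le K\le2H$. On $\cG$, Lemma~\ref{lem:kick}(i) gives $K\circ\Theta-K=-\sk\cdot x\le-hU/2$. On $\cB$,
\[
 K\circ\Theta-K=-(h+\eta)\,g\cdot x-\eta\,g\cdot v+\eta\bigl(h+\tfrac\eta2\bigr)|g|^2
 \le-hU+\eta|v|^2+\tfrac12\eta|g|^2 .
\]
Define
\[
 \mathcal L_n=\mathcal F_n+\tfrac12\E K(Z_n)+\tfrac12h\,\E|V_n|^2 .
\]
By \eqref{eq:exp}, \eqref{eq:F} and the two bounds on $K\circ\Theta-K$,
\[
 \mathcal L_{n+1}-\mathcal L_n\le-\tfrac12(h-\eta)\,\E|V_n|^2-\tfrac14h\,\E U(X_n)+Cdh
 \le-\tfrac14h\,\E H(Z_n)+Cdh .
\]
Since $|m|\le h|v\cdot g|\le h\sqrt\kappa\,H$, the function $H-m+K/2+h|v|^2/2$ lies between $H/3$ and $3H$. With \eqref{eq:ent}, this gives
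\[
 \tfrac16\E H(Z_n)-Cd\le\mathcal L_n\le3\,\E H(Z_n)+Cd\Lambda .
\]
Hence $\mathcal L_{n+1}\le(1-h/12)\mathcal L_n+Cdh\Lambda$. Iterate, and bound $\mathcal L_1$ by \eqref{eq:onestep}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $n_0=\lceil C_0d^2\Lambda/h\rceil$ with a large universal $C_0$, and let $P=Q^{n_0}$. By Proposition~\ref{prop:drift} there is a universal $C_2$, independent of $C_0$, such that $\mathcal V=H/(C_2d\Lambda)$ satisfies $P\mathcal V\le\mathcal V/2+1$.

Let $\mathcal V(z)\le8$. By \eqref{eq:onestep} and Markov's inequality, the event
\[
 \{\tau\ge h/100,\ H(Z_1)\le Cd\Lambda\}
\]
has probability at least $49/50$ for a suitable $C$. On this event $Z_1$ has Lebesgue density at most $(C/h^2)^d$, and $\mu$ has density at least $(2\pi)^{-d}e^{-H}$. So the law of $Z_1$, restricted to the event, is at most $e^{Cd\Lambda}\mu$. For $0\le f\le1$, Proposition~\ref{prop:var} now gives
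\[
 |Pf(z)-\mu(Q^{n_0-1}f)|\le\tfrac1{50}+e^{Cd\Lambda}\bigl(\Var_\mu Q^{n_0-1}f\bigr)^{1/2}\le\tfrac14,
\]
provided that $C_0$ and $\kappa_0$ are large. Thus $\norm{\delta_zP-\delta_{z'}P}_{\TV}\le\frac12$ whenever $\mathcal V(z)+\mathcal V(z')\le8$.

We conclude with the proof of Harris' theorem due to Hairer and Mattingly \cite{HM}. Give distinct states the distance $2+(\mathcal V(z)+\mathcal V(z'))/4$. Under a maximal coupling, the expected distance after one step of $P$ is at most
\[
 2\norm{\delta_zP-\delta_{z'}P}_{\TV}+\tfrac18\bigl(\mathcal V(z)+\mathcal V(z')\bigr)+\tfrac12 .
\]
This is at most $7/8$ of the initial distance, whether $\mathcal V(z)+\mathcal V(z')$ is above or below $8$. Therefore $P$ has a unique invariant law $\pi$, and $\pi(\mathcal V)\le2$. Since $\pi Q$ is also $P$-invariant, $\pi$ is the unique invariant law of $Q$, and
\begin{equation}\label{eq:harris}
 \norm{\delta_zQ^n-\pi}_{\TV}\le C\bigl(1+\mathcal V(z)\bigr)(7/8)^{\lfloor n/n_0\rfloor}.
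\end{equation}
From $|z|^2/2\le H\le\kappa|z|^2/2$ and $\pi(\mathcal V)\le2$ we get $1+\mathcal V(z)\le C\kappa(1+W_2(\delta_z,\pi))^2$. As $n_0\le C\sqrt\kappa\,d^3\Lambda^4$, this proves \eqref{eq:ballistic}.

Finally, Proposition~\ref{prop:var} gives $\norm{\mu Q^n-\mu}_{\TV}\le n\,O(\fe)$. Integrate \eqref{eq:harris} against $\mu$, for which $\mu(\mathcal V)\le C$, and take $n=n_0\lceil d\Lambda^2\rceil$. This proves \eqref{eq:bias}. \qed

\section{Consequences, scope and open problems}\label{sec:disc}

The conjectured barrier holds for the splitting and Runge--Kutta schemes in common use, even when they are tuned to the target. It fails for explicit discretizations in general. It is therefore a property of those integrators and not a consequence of using one gradient per step.

Assumption~\ref{as:2} cannot be dropped from Theorem~\ref{thm:lower}. Nesterov's method is the scheme \eqref{eq:scheme} with $q=1$, $c_1=c_2=\beta=e^{-\alpha}$ and $a_{21}=b_1=1$, so it has $\fa=1$. Take $\xi_1=0$ and let $(\xi_2,\xi_3)$ be nondegenerate. Choose $h=\kappa^{-1/2}$ and $\beta=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. With the minimum of $U$ normalized as above, each noise-free step multiplies
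\[
 U(x)+\tfrac12\bigl|x+(\sqrt\kappa-1)p\bigr|^2
\]
by at most $1-\kappa^{-1/2}$ \cite[Chapter~4]{AST}. The noise adds at most a constant in expectation, and the kernel has a positive continuous density. Harris' theorem then gives $\tmix\le2\sqrt\kappa\log|z|+O(1)$, so \eqref{eq:limsup} fails for large $\kappa$; compare the energy decay in \cite{Sha}. The $O(1)$ term here is not controlled in $\kappa$ or $U$. We do not know whether some scheme of the form \eqref{eq:scheme} with $\fa>0$ satisfies \eqref{eq:uniform}.

Our results have several limitations. The constant $C_\star$ is not explicit, so for the Strang splittings the constants of \cite{BR} are more informative. The slow states in Theorem~\ref{thm:lower} are very far from the minimizer, and the theorem says nothing about warm starts or about parameters that change during the run. The balanced scheme was designed for the proof. Its kick requires inverting a scalar distribution function, and we have not optimized the powers of $d$ and of the logarithm in \eqref{eq:ballistic}. Neither theorem covers the randomized midpoint method or Metropolized schemes.

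\end{document}
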